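\documentclass{article}

\usepackage{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Sym}{\mathfrak S}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\mult}{\mathsf m}
\newcommand{\pth}{\mathbf p}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ct}{ct}

\title{\sffamily Limit Profiles for the Coloured Exclusion Process\\ on the Complete Graph}
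\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We study the random-transposition shuffle of a deck whose cards are coloured in an arbitrary way. Uniformly over all colourings and all times, its total-variation distance to equilibrium is asymptotically equal to the distance between two explicit products of Poisson laws. This locates the cutoff for every colouring and identifies all limit profiles. They combine Gaussian, Poisson and Gumbel behaviour, and are indexed by the probability measures on $[0,\infty]$.

For the $k$-particle interchange process on the complete $n$-graph, the result extends a theorem of Nestoridi and Olesker-Taylor from $k\asymp n$ to all $k$. In particular, we prove their conjecture that the profile is Gumbel when $1\ll k\ll n$, with an error bound of optimal order.
\end{abstract}

\begin{quote}\small
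\emph{Keywords:} cutoff, limit profile, interchange process, coloured exclusion process, random transpositions, Young subgroup, Jucys--Murphy elements

\emph{MSC 2020 subject classifications:} 20C30; 60B15, 60C05, 60J10
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The limit profile of a Markov chain describes its distance to equilibrium inside the cutoff window. For the random-transposition shuffle, cutoff is due to Diaconis and Shahshahani \cite{DS81} and the profile, which is Poissonian, to Teyssier \cite{Tey20}. The latter result has since been extended to other conjugacy classes \cite{NOt22,Tey26} and strengthened to an approximation of the whole law of the shuffle \cite{JS24}.

A projection of the shuffle can mix earlier, and with a different profile. The basic projections are obtained by colouring the cards and observing only the colours. Profiles are known for three families of colourings: a positive proportion of the cards are labelled and the rest are blank \cite{NOt24}; there are two colours \cite{OtS24}; or all colours have the same multiplicity \cite{She26a,She26b}.

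This paper treats every colouring, by a single formula. Roughly, if colour $i$ appears on $a_i$ of the $n$ cards, and colour $1$ is the most common, then the distance after $t$ steps is
\[
	\dtv\Bigl(\bigotimes_{i\ge2}\Pois\bigl(a_i^2/n+a_ie^{-2t/n}\bigr),\ \bigotimes_{i\ge2}\Pois\bigl(a_i^2/n\bigr)\Bigr).
\]

\subsection{Coloured Exclusion Process and Mixing Times}

We use the terminology of \cite{NOt24}.

\begin{defn}[Coloured Exclusion Process]
Let $a=(a_1\ge\dots\ge a_N\ge1)$ be a partition of $n$, written $a\vdash n$. There are $n$ sites, each holding one card, and $a_i$ of the cards have colour $i$. Cards of the same colour are not distinguished. In each step, two sites are chosen independently and uniformly, and their cards are exchanged. We always write $k:=n-a_1$.

The \emph{$k$-particle interchange process} (\emph{$k$-IP}) is the case $a=(n-k,1,\dots,1)$, where cards of colour $1$ represent empty sites.
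\end{defn}

The equilibrium is uniform over configurations. Let $d_a(t)$ be the total-variation distance to equilibrium after $t$ steps. It is non-increasing in $t$ and, by symmetry, does not depend on the initial configuration. A sequence of these chains has \emph{cutoff} at $t_\star$ with \emph{window} $w\ll t_\star$ if
\[
	\lim_{c\to-\infty}\liminf_{n\to\infty}d_a(\lfloor t_\star+cw\rfloor)=1
	\quad\text{and}\quad
	\lim_{c\to+\infty}\limsup_{n\to\infty}d_a(\lfloor t_\star+cw\rfloor)=0.
\]
Its \emph{limit profile} is the function $c\mapsto\lim_{n}d_a(\lfloor t_\star+cw\rfloor)$, when the limit exists.

\subsection{Limit Profile for Arbitrary Colourings}

For the $k$-IP, cutoff was proved by Lacoin and Leblond \cite{LL11} for $1\ll k\ll\sqrt n$, and by Patk\'o and Pete \cite{PP19}, in a lazy version, for all $k\gg1$. Nestoridi and Olesker-Taylor \cite{NOt24} showed that, if $k/n\to\alpha\in(0,1]$, then the distance at time $\frac12n(\log k+c)$ tends to $\dtv(\Pois(\alpha+e^{-c}),\Pois(\alpha))$. They conjectured a Gumbel profile for $1\ll k\ll n$; this is still listed as open in \cite{She26b}.

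For two colours, Olesker-Taylor and Schmid \cite{OtS24}, working in continuous time, found a Gaussian, Poisson or Gumbel profile according to whether $k\gg\sqrt n$, $k\asymp\sqrt n$ or $1\ll k\ll\sqrt n$. For equal multiplicities, cutoff is due to Scarabotti \cite{Sca97}. Shen \cite{She26a,She26b} proved that the profile is then Poisson if the multiplicity is fixed and Gaussian if it diverges. For general $a$, we are not aware of a previous determination even of the cutoff time.

For $t\ge1$ and $z>0$, set
\begin{gather*}
	\theta_t:=e^{-2t/n},\qquad z_t:=-\log(1-\theta_t),\qquad \alpha_i:=a_i^2/n,\\
	\Psi_a(z):=\dtv\Bigl(\bigotimes_{i=2}^N\Pois(\alpha_i+a_iz),\ \bigotimes_{i=2}^N\Pois(\alpha_i)\Bigr).
\end{gather*}

\begin{introthm}[Universal Profile]\label{thm:main}
As $n\to\infty$,
\[
	\max_{a\vdash n}\ \sup_{t\ge1}\ \bigl|d_a(t)-\Psi_a(z_t)\bigr|\to0.
\]
\end{introthm}

\begin{rmk}
The formula has the following interpretation. In equilibrium, the expected number of cards of colour $i$ on sites which initially held colour $i$ is $\alpha_i$. The cards which have never moved add about $a_i\theta_t$ to this. One colour is left out because the conservation of the colour counts removes a degree of freedom. Note that $z_t\sim\theta_t$ once $t\gg n$; the logarithm matters only when $k$ is bounded.

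If $a_2=\dots=a_N=l$, then the sum of the coordinates is a sufficient statistic, so
\[
	\Psi_a(z)=\dtv\bigl(\Pois(kl/n+kz),\Pois(kl/n)\bigr).
\]
The three families above are the cases $l=1$, $l=k$ and $l=a_1$.
\end{rmk}

To read off the cutoff time and the profile, suppose that $N\ge2$ and let
\[
	S_a(z):=\sum_{i\ge2}\min\{a_iz,\,nz^2\}.
\]
Let $\theta_\star$ be the unique positive solution of $S_a(\theta_\star)=1$, and let $t_\star:=\frac12n\log(1/\theta_\star)$. Define a probability measure on the compact interval $[0,\infty]$ by
\[
	\eta_a:=\sum_{i\ge2}\min\{a_i\theta_\star,\,n\theta_\star^2\}\,\delta_{n\theta_\star/a_i}.
\]
For $x,y\in(0,\infty)$ and $\operatorname{Re}s=\frac12$, let
\[
	g_s(x,y):=\frac{(1+xy)^s-1-sxy}{\min\{y,y^2\}},\qquad g_s(x,0):=\tfrac12s(s-1)x^2,\qquad g_s(x,\infty):=-sx.
\]

\begin{introcor}[Cutoff and Classification of Profiles]\label{cor:class}
Take any sequence of partitions $a\vdash n$ with at least two parts and $n\to\infty$.
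\begin{enumerate}
\item[(i)] There is cutoff if and only if $k\to\infty$. It then occurs at $t_\star$ with window $n$.
\item[(ii)] If $k\to\infty$ and $\eta_a\to\eta$ weakly on $[0,\infty]$, then, for all $c\in\RR$,
\[
	d_a\bigl(\lfloor t_\star+\tfrac12cn\rfloor\bigr)\to
	1-\frac1{2\pi}\int_\RR\exp\Bigl(\int_{[0,\infty]}g_{1/2+\mathrm iv}(e^{-c},y)\,\eta(dy)\Bigr)\frac{dv}{v^2+1/4}.
\]
\item[(iii)] Every probability measure $\eta$ on $[0,\infty]$ arises in (ii).
\end{enumerate}
\end{introcor}

\begin{rmk}
By compactness, (ii) lists all subsequential profiles. The measures $\delta_0$, $\delta_y$ with $0<y<\infty$ and $\delta_\infty$ give the Gaussian, Poisson and Gumbel profiles, respectively. Mixtures occur in simple examples. Label $\lfloor\sqrt n\rfloor$ cards individually and split the rest evenly between two colours. The distance at time $\frac14n\log n+\frac12cn$ then tends to $\EE(1-e^{xZ-x^2/2-x})_+$, where $x=e^{-c}$ and $Z$ is standard normal.
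\end{rmk}

When all colours but the first are rare, there is a non-asymptotic statement.

\begin{introthm}[Gumbel Profile]\label{thm:gumbel}
There is an absolute constant $C_0$ such that
\[
	\bigl|d_a(t)-1+(1-e^{-2t/n})^k\bigr|\le C_0\sum_{i\ge2}a_i^2/n
	\quad\text{for all $n$, all $a\vdash n$ and all $t\ge0$}.
\]
For the $k$-IP, the right-hand side is $C_0k/n$. Hence, if $1\ll k\ll n$, then its distance to equilibrium at time $\lfloor\frac12n(\log k+c)\rfloor$ tends to $1-\exp(-e^{-c})$.
\end{introthm}

\begin{rmk}
This settles the conjecture of \cite{NOt24}. The limit is printed as $\exp(-e^{-c})$ in the arXiv version of that paper. That function increases with $c$, so its complement must be the intended limit.

The order $k/n$ cannot be improved. If $k/n\to\alpha\in(0,\frac12]$ and $c=0$, then the distance tends to $\dtv(\Pois(\alpha+1),\Pois(\alpha))=e^{-\alpha}(1-e^{-1})$, which differs from $1-e^{-1}$ by order $\alpha$. We do not obtain a rate of convergence in Theorem~\ref{thm:main}.
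\end{rmk}

\subsection{Marking and Insertion}

The approximation lemmas of \cite{Tey20,NOt22,NOt24} split a Fourier expansion into a main term and an error term. The method of Jain and Sawhney \cite{JS24}, adapted to repeated cards by Shen \cite{She26b}, compares the walk with an auxiliary measure in $\ell_2$. We use both ideas, but neither suffices for general $a$. An unmoved card of a rare colour makes the density very large, so the $\ell_2$ distance can diverge throughout the window.

We remove this obstruction by applying Broder's marking scheme \cite[Chapter~4]{Dia88} to the cards of rare colours only. The lazy steps are reweighted as in \cite{JS24}. This alone proves Theorem~\ref{thm:gumbel}; the possibility of treating the $k$-IP by a strong stationary time is mentioned in \cite{PP19}, where it is attributed to Lacoin.

When there are several common colours, the marked cards are not uniformly arranged. The key observation is that, given the history of the marking, the law of the shuffle is still a product of commuting functions of the Jucys--Murphy elements, up to relabelling the rare cards. One factor is the insertion rule of the Chinese restaurant process, which is an isometry (compare \cite{KOV04}). This gives a sharp $\ell_2$ estimate for the conditioned law. We then identify the main term by matching second moments, in the spirit of \cite{Jan95}, and find its law by Hoeffding's moment method \cite{Hoe51}.

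\section{Random Walks and Fourier Analysis}

\subsection{Lifting to the Symmetric Group}

Number the cards $1,\dots,n$ in increasing order of colour, and write $\col(x)$ for the colour of card $x$. Number the sites so that card $x$ starts at site $x$. Let $\sigma_t(x)$ be the site of card $x$ at time $t$. Exchanging the cards at two uniform sites is the same as exchanging two uniform cards. So $\sigma_t=g_1\cdots g_t$, where the $g_s$ are independent with law $\mu$ given by $\mu(\id)=1/n$ and $\mu((x\,y))=2/n^2$. The colour configuration is the coset $\sigma_tK$, where $K:=\Sym_{a_1}\times\dots\times\Sym_{a_N}$.

We identify signed measures on $\Sym_n$ with elements of the group algebra $\RR[\Sym_n]$. Write $\U_H$ for the uniform law on a subgroup $H$, and $\U:=\U_{\Sym_n}$. The \emph{density} of $f\in\RR[\Sym_n]$ is $\bar f:=n!\,f$, viewed as a random variable under $\U$. Let $\|f\|_p$ be the $L^p$ norm of $\bar f$. Then $\|f\|_1\le\|f\|_2$, and multiplying $f$ on either side by a probability measure does not increase $\|f\|_1$. Lifting from cosets preserves total variation, so
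\begin{equation}\label{eq:tv}
	d_a(t)=\EE\bigl(1-\overline{\mu^t\U_K}\bigr)_+.
\end{equation}

\subsection{Representation Theory for the Symmetric Group}

For $\lambda\vdash j$, let $(\rho_\lambda,V_\lambda)$ be the real irreducible representation of $\Sym_j$ and $d_\lambda$ its dimension. The \emph{level} of $\lambda$ is $r(\lambda):=j-\lambda_1$. The \emph{content} of a box is its column index minus its row index, and $\ct(\lambda)$ is the sum of the contents of the boxes of $\lambda$. The Jucys--Murphy elements are $J_j:=\sum_{i<j}(i\,j)$, and we set $\Omega_j:=J_1+\dots+J_j$. We use the following standard facts; see \cite[Chapters~1 and~3]{CsST10}.
\begin{itemize}
\item \emph{Plancherel formula.} The map $f\mapsto(\rho_\lambda(f))_{\lambda\vdash n}$ is an isomorphism onto a product of matrix algebras, and $\|f\|_2^2=\sum_\lambda d_\lambda\|\rho_\lambda(f)\|_{\mathrm{HS}}^2$.
\item \emph{Young's rule.} Let $H=\Sym_{b_1}\times\dots\times\Sym_{b_L}\le\Sym_m$ and $\nu\vdash m$. Then $\rho_\nu(\U_H)$ is an orthogonal projection. Its rank $\mult_\nu$ is the number of semi-standard tableaux of shape $\nu$ and type $b$, and is also the multiplicity of $V_\nu$ in the permutation representation on $\Sym_m/H$. In particular, $\mult_\nu=0$ if $\nu$ has more than $L$ rows or if $\nu_1<b_1$.
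\item \emph{Young's orthogonal form.} For $\lambda\vdash n$, the space $V_\lambda$ has an orthonormal basis $(v_T)$ indexed by the standard tableaux $T$ of shape $\lambda$. The element $J_j$ multiplies $v_T$ by the content of the box containing $j$. If $j$ and $j+1$ are in the same row of $T$, then $(j\ j{+}1)$ fixes $v_T$. The $v_T$ with prescribed positions of $m+1,\dots,n$ span an $\Sym_m$-invariant copy of $V_\nu$, where $\nu$ is the shape occupied by $1,\dots,m$.
\end{itemize}

\begin{lem}[Multiplicities]\label{lem:mult}
In the setting of Young's rule, for every $r\ge0$,
\[
	\sum_{\nu\vdash m\,:\,r(\nu)=r}\mult_\nu d_\nu\le\bigl(m(L-1)\bigr)^r/r!.
\]
\end{lem}

\begin{proof}
Let $\nu^*\vdash r$ be $\nu$ without its first row. Choosing the entries below the first row gives $d_\nu\le\binom mrd_{\nu^*}$. A semi-standard tableau of given type is determined by its part below the first row, which is semi-standard with entries in $\{2,\dots,L\}$. By the RSK correspondence, there are $(L-1)^r$ pairs consisting of such a tableau with $r$ boxes and a standard tableau of the same shape.
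\end{proof}

\begin{lem}[Contents]\label{lem:content}
Let $\lambda\vdash j$ have level $r$, and set $\Delta(\lambda):=\binom j2-\ct(\lambda)$. Then
\[
	\Delta(\lambda)\ge r\max\{j-r,\ j/2\}
	\quad\text{and}\quad
	\Delta(\lambda)=rj+O(r^2).
\]
The lower bound is an increasing function of $r\in[0,j]$.
\end{lem}

\begin{proof}
We have $\ct(\lambda)\le\sum_i\binom{\lambda_i}2$. This is at most $\binom{j-r}2+\binom r2$ and at most $\frac12j(\lambda_1-1)$, giving the lower bound. For the estimate, the first row contributes $\binom{j-r}2$ to $\ct(\lambda)$, and each of the other $r$ boxes has content at most $r$ in modulus.
\end{proof}

\subsection{The Insertion Lemma}\label{sec:insert}

Fix $n_0\le n$, and let $A:=\{n_0+1,\dots,n\}$ and $M:=|A|$. Write $\Sym_A$ for the group of permutations supported on $A$. A \emph{path from $\nu\vdash n_0$} is a sequence $\pth=(\lambda^{n_0},\dots,\lambda^n)$ of partitions with $\lambda^{n_0}=\nu$, in which each is obtained from the previous one by adding a box. Let $\pth_\nu^\star$ be the path which adds every box to the first row.

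A path prescribes the positions of $n_0+1,\dots,n$ in a tableau, and so determines a copy $V_\pth\subseteq V_{\lambda^n}$ of $V_\nu$. Call $X\in\RR[\Sym_n]$ \emph{diagonal} if it acts on each $V_\pth$ as a scalar $X(\pth)$. Every real function on paths comes from a unique diagonal element. Diagonal elements commute with each other and with $\Sym_{n_0}$. We need the following ones.
\begin{itemize}
\item For $j\ge n_0$, the element $\Omega_j$, with $\Omega_j(\pth)=\ct(\lambda^j)$.
\item The central idempotent $\Pi_\nu\in\RR[\Sym_{n_0}]$, which is the indicator that the path starts at $\nu$.
\item The indicator $\Pi^\star$ that every box is added to the first row. Its range is fixed by the adjacent transpositions of $A$, and it is self-adjoint. Hence $g\Pi^\star=\Pi^\star g=\Pi^\star$ for all $g\in\Sym_A$.
\item The \emph{insertion operator} $I:=\prod_{j=n_0+1}^n(1+J_j)/j$, which is a probability measure.
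\end{itemize}

\begin{lem}[Insertion Lemma]\label{lem:insert}
Let $H\le\Sym_{n_0}$ be a Young subgroup, with multiplicities $\mult_\nu$.
\begin{enumerate}
\item[(i)] If $f\in\RR[\Sym_{n_0}]$, then the density of $If$ on $\Sym_n$ has the same law as the density of $f$ on $\Sym_{n_0}$. In particular, $I\,\U_{\Sym_{n_0}}=\U$.
\item[(ii)] For each $\nu\vdash n_0$, the weights $\PP_\nu(\pth):=d_{\lambda^n}I(\pth)^2/d_\nu$ form a probability distribution on paths from $\nu$. For every diagonal $X$,
\[
	\|XI\,\U_H\|_2^2=\sum_{\nu\vdash n_0}\mult_\nu d_\nu\,\EE_\nu\bigl(X(\pth)^2\bigr).
\]
\item[(iii)] If $r(\nu)=r$, then $\PP_\nu(\pth^\star_\nu)\ge\bigl((n_0)_r/(n)_r\bigr)^2$, where $(n)_r$ is the falling factorial.
\end{enumerate}
\end{lem}

\begin{proof}
Each element of $\Sym_j$ is uniquely of the form $g'g$, where $g'$ is one of the $j$ terms of $1+J_j$ and $g\in\Sym_{j-1}$. The density of $j^{-1}(1+J_j)f$ at $g'g$ is that of $f\in\RR[\Sym_{j-1}]$ at $g$. Iterating gives (i).

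The element $XI\,\U_H$ acts on $V_\pth$ as $X(\pth)I(\pth)$ times an orthogonal projection of rank $\mult_\nu$. So the Plancherel formula gives the identity in (ii). It also gives $\|I\Pi_\nu\|_2^2=d_\nu^2\sum_\pth\PP_\nu(\pth)$. By (i), the left-hand side equals the squared norm of $\Pi_\nu$ on $\Sym_{n_0}$, which is $d_\nu^2$. So the weights sum to $1$.

On $\pth^\star_\nu$, the box added at stage $j$ has content $j-r-1$. Thus $I(\pth^\star_\nu)=\prod_{j>n_0}(j-r)/j=(n_0)_r/(n)_r$. Since $d_{\lambda^n}\ge d_\nu$, this proves (iii).
\end{proof}

\section{Preliminaries for the Coloured Exclusion Process}

\subsection{The Marking Scheme}\label{sec:mark}

Keep the notation of \S\ref{sec:insert}, and suppose that $n\ge3$ and $M\le n/2$. Initially, the cards $1,\dots,n_0$ are marked and the cards of $A$ are unmarked. When $j$ cards are marked and $u=n-j$ are unmarked, generate the next step as one of three types.
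\begin{itemize}
\item \emph{Insertion}, with probability $p_u:=2u(j+1)/n^2$. Choose an unmarked card uniformly and mark it. Exchange it with a uniform choice among the $j+1$ cards now marked, itself included.
\item \emph{Stray swap}, with probability $u(u-1)/n^2$. Exchange a uniform pair of distinct unmarked cards.
\item \emph{Bulk step}, with probability $(j^2-u)/n^2$. Exchange each pair of distinct marked cards with probability $2/(j^2-u)$, and do nothing with the remaining probability $(j-u)/(j^2-u)$.
\end{itemize}
Every transposition has overall probability $2/n^2$, so the step has law $\mu$. Let $\tau$ be the first time at which all cards are marked, and let $u_s$ be the number of unmarked cards just before step $s$.

\begin{lem}[Marking Time]\label{lem:time}
The following hold for all $t\ge0$.
\begin{enumerate}
\item[(i)] $\PP(\tau\le t)=(1-e^{-2t/n})^M+O(M/n)$, with an absolute implied constant.
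\item[(ii)] $\PP(\tau>t\text{ and $\sigma_t$ fixes no card of $A$})\le2M/n$.
\item[(iii)] $\EE\sum_{s\ge1}u_s\le Mn$, and the expected total number of non-bulk steps is at most $2M$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $M\ge1$. The time $\tau$ is a sum of independent geometric variables with parameters $p_u=2u(n-u+1)/n^2$, for $1\le u\le M$. Realise these as $\lceil\xi_u/h_u\rceil$, where $h_u:=-\log(1-p_u)$ and the $\xi_u$ are independent standard exponentials. Both $1/p_u-1/h_u$ and $1/p_u-n/(2u)$ lie in $[0,1]$. Hence
\[
	\EE\bigl|\lceil\xi_u/h_u\rceil-n\xi_u/(2u)\bigr|\le2.
\]
The sum $\sum_{u=1}^Mn\xi_u/(2u)$ has the law of the maximum of $M$ independent exponentials of mean $n/2$. Its distribution function is thus $(1-e^{-2t/n})^M$. Since $p_1=2/n$, the distribution functions of $\lceil\xi_1/h_1\rceil$ and $n\xi_1/2$ differ uniformly by $O(1/n)$, and the latter is $(2/n)$-Lipschitz. Conditioning on $\xi_2,\dots,\xi_M$ gives (i).

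The expected number of stray swaps made while exactly $u$ cards are unmarked is
\[
	\frac{u(u-1)}{n^2p_u}=\frac{u-1}{2(n-u+1)}\le\frac12.
\]
Together with $u/p_u\le n$, this gives (iii). On the event in (ii), the last card to be marked has moved while remaining unmarked, so it has taken part in a stray swap. The order in which the currently unmarked cards will be marked is uniform. So a stray swap with $u$ unmarked cards involves the last one with probability $2/u$. The expected number of such swaps is at most $\sum_{u=1}^M1/(n-u+1)\le2M/n$.
\end{proof}

The \emph{history} $\omega$ records the types of steps $1,\dots,t$, the card marked at each insertion and the pair exchanged at each stray swap. It determines $u_1,\dots,u_t$ and whether $\tau\le t$. Define the diagonal elements
\begin{equation}\label{eq:bulk}
	P_j:=\frac{2\Omega_j+j-u}{j^2-u},\quad\text{so that}\quad P_j(\pth)=1-\frac{2\Delta(\lambda^j)}{j^2-u},\quad\text{where }u=n-j.
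\end{equation}
Let $\Phi_\omega$ be the product of $P_{n-u_s}$ over the bulk steps $s\le t$.

\begin{lem}[Factorisation]\label{lem:factor}
Suppose that $\{1,\dots,n_0\}$ is a union of colour classes. Write $K=H\times H'$, with $H\le\Sym_{n_0}$ and $H'\le\Sym_A$. For every history $\omega$ with $\tau\le t$, there are $g,g'\in\Sym_A$ such that
\[
	\operatorname{Law}(\sigma_t\mid\omega)\,\U_K=g\,(\Phi_\omega I\,\U_H)\,g'\,\U_{H'}.
\]
\end{lem}

\begin{proof}
Let $h\in\Sym_A$ list the cards of $A$ in order of marking, so that $h(j)$ is the card which brings the number marked to $j$. The unrecorded choices do not affect the marked set, so the steps are independent given $\omega$. The insertion of $h(j)$ has law $h\,j^{-1}(1+J_j)\,h^{-1}$. A bulk step with $j$ marked cards has law $hP_jh^{-1}$.

A stray swap involves only unmarked cards, so it commutes with all earlier insertions and bulk steps. Move all stray swaps to the left of the product, keeping their order, and call their product $g_0\in\Sym_A$. The elements $P_j$ and $J_j$ all commute, so $\operatorname{Law}(\sigma_t\mid\omega)=g_0h\,\Phi_\omega I\,h^{-1}$. Finally, $h$ commutes with $\U_H$.
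\end{proof}

In this setting, let $D$ be the set of $\sigma\in\Sym_n$ such that $\col(\sigma(x))=\col(x)$ for some $x\in A$. It is a union of cosets $\sigma K$, and it contains every permutation fixing a card of $A$. A union bound and Lemma~\ref{lem:time}(ii) give
\begin{equation}\label{eq:D}
	\U(D)\le\sum_{i\,:\,\text{colour $i$ lies in $A$}}\alpha_i
	\qquad\text{and}\qquad
	\PP(\tau>t,\ \sigma_t\notin D)\le2M/n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Since $\sum_{i\ge2}\alpha_i\ge k/n$, we may assume that $n\ge3$ and $1\le k\le n/2$. Take $n_0=a_1$, so that $M=k$ and $H=\Sym_{n_0}$. Then $I\,\U_H=\U$. By Lemma~\ref{lem:factor}, the coset $\sigma_tK$ is exactly uniform given $\tau\le t$. Thus $d_a(t)\le\PP(\tau>t)$. Testing on $D$ and using \eqref{eq:D},
\[
	d_a(t)\ge\PP(\tau>t)-2k/n-\sum_{i\ge2}\alpha_i.
\]
Now apply Lemma~\ref{lem:time}(i).
\end{proof}

\subsection{The Poisson Model}

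Let $Z_i\sim\Pois(\alpha_i)$ be independent. The likelihood ratio of the two laws defining $\Psi_a(z)$ is
\begin{equation}\label{eq:lr}
	\Lambda_a:=\prod_{i=2}^Ne^{-a_iz}(1+nz/a_i)^{Z_i},
	\quad\text{and}\quad
	\Psi_a(z)=\EE(1-\Lambda_a)_+.
\end{equation}

\begin{lem}\label{lem:hell}
For all $z>0$, we have $1-e^{-S_a(z)/12}\le\Psi_a(z)\le\sqrt{S_a(z)}$.
\end{lem}

\begin{proof}
The Hellinger affinity is $\EE\sqrt{\Lambda_a}=e^{-h/2}$, where $h:=\sum_{i\ge2}(\sqrt{\alpha_i+a_iz}-\sqrt{\alpha_i})^2$. For $\alpha,x>0$, the quantity $(\sqrt{\alpha+x}-\sqrt\alpha)^2$ lies between $\frac16\min\{x,x^2/\alpha\}$ and $\min\{x,x^2/\alpha\}$. Hence $S_a(z)/6\le h\le S_a(z)$. The standard inequalities $1-e^{-h/2}\le\Psi_a(z)\le\sqrt{1-e^{-h}}$ finish the proof.
\end{proof}

\section{Limit Profile for the Coloured Exclusion Process}

We first reduce Theorem~\ref{thm:main} to the times at which $S_a(z_t)$ has order $1$.

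\begin{prop}[Inside the Window]\label{prop:window}
Let $C\ge1$. Along any sequence of triples $(n,a,t)$ with $n\to\infty$ and $1/C\le S_a(z_t)\le C$, we have $d_a(t)-\Psi_a(z_t)\to0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:window}]
Both terms vanish if $N=1$, so let $N\ge2$. Then $S_a(z_1)\ge\min\{z_1,nz_1^2\}\to\infty$ as $n\to\infty$, whilst $S_a(z_t)$ decreases to $0$ as $t\to\infty$.

We claim that $z_{t+1}\ge z_t/4$ for $n\ge3$. If $z_t\ge1$, this follows from $1-\theta_{t+1}\le2(1-\theta_t)$. If $z_t\le1$, it follows from $z_{t+1}\ge\theta_{t+1}\ge\theta_t/2\ge z_t/4$. Hence $S_a(z_{t+1})\ge S_a(z_t)/16$.

Fix $C>1$. Let $t_-$ be the last time with $S_a(z_t)\ge C$, and $t_+$ the first with $S_a(z_t)\le1/C$. Proposition~\ref{prop:window}, with constant $16C$, gives convergence uniformly over $a$ and $t\in[t_-,t_+]$. By Lemma~\ref{lem:hell} and the monotonicity of $d_a$, both $d_a(t)$ and $\Psi_a(z_t)$ are at least $1-e^{-C/12}-o(1)$ for $t\le t_-$, and at most $C^{-1/2}+o(1)$ for $t\ge t_+$. Let $C\to\infty$.
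\end{proof}

Fix a sequence as in Proposition~\ref{prop:window}, and write $\theta:=\theta_t$, $z:=z_t$ and $\gamma:=nz$. Since $\gamma\ge S_a(z)\ge1/C$,
\begin{equation}\label{eq:theta}
	1/(2Cn)\le\theta\le z\quad\text{and}\quad t=O(n\log n).
\end{equation}
Passing to a subsequence, we may assume that either $\gamma\to\infty$ or $\gamma$ is bounded. Fix $\eps\in(0,1)$, small enough in the bounded case that always $\eps\gamma<1$. It suffices to prove that
\begin{equation}\label{eq:goal}
	\limsup_{n\to\infty}|d_a(t)-\Psi_a(z)|\le2\eps C.
\end{equation}
From now on, implied constants may depend on $C$, on $\eps$ and, in the bounded case, on $\sup\gamma$.

Call colour $i$ \emph{rare} if $i\ge2$ and $a_i<\eps\gamma$. The other colours, $1,\dots,L$, are \emph{common}. Let $A$ be the set of cards of rare colours. Thus $n_0=a_1+\dots+a_L$ and $H=\Sym_{a_1}\times\dots\times\Sym_{a_L}$. From $S_a(z)\le C$, we obtain
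\begin{equation}\label{eq:sizes}
	Mz\le C,\qquad\sum_{i>L}\alpha_i\le\eps Mz\le\eps C,\qquad\kappa:=(L-1)nz^2\le C/\eps.
\end{equation}
If $\gamma$ is bounded, then $M=0$. If $\gamma\to\infty$, then \eqref{eq:sizes} gives $M+L=o(n)$. In both cases, $\delta:=\sqrt{M/n}\to0$.

Call a history \emph{good} if $\tau\le t$, $\sum_{s\le t}u_s\le\delta n^2$ and at most $\delta n$ of its steps are not bulk steps. By Lemma~\ref{lem:time}(iii) and Markov's inequality,
\begin{equation}\label{eq:good}
	\PP(\tau\le t\text{ and $\omega$ is not good})\le3\delta.
\end{equation}
Our main term and its Poisson counterpart are
\[
	F:=\sum_{\nu\vdash n_0}z^{r(\nu)}\,\Pi_\nu\,\U_H\in\RR[\Sym_{n_0}]
	\quad\text{and}\quad
	\Lambda:=\prod_{i=2}^Le^{-a_iz}(1+\gamma/a_i)^{Z_i}.
\]
Norms and densities of $F$ are taken on $\Sym_{n_0}$. Lemma~\ref{lem:mult} gives $\|F\|_2^2\le e^\kappa=O(1)$. Let
\[
	F^\star:=\Pi^\star IF=IF\,\Pi^\star\in\RR[\Sym_n].
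\]
This is invariant under multiplication by $\Sym_A$ on both sides.

\begin{prop}[Error Term]\label{prop:error}
We have
\[
	\|IF-F^\star\|_2\to0\quad\text{and}\quad\max_{\omega\text{ good}}\|\Phi_\omega I\,\U_H-F^\star\|_2\to0.
\]
\end{prop}

\begin{prop}[Main Term]\label{prop:main}
For any sequence $w=w_n\in[0,1]$,
\[
	\EE(1-w\bar F)_+-\EE(1-w\Lambda)_+\to0.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:window}, given Propositions~\ref{prop:error} and~\ref{prop:main}]
Write $\mu^t\U_K=Q_1+Q_2$, where $Q_1$ and $Q_2$ are the contributions of $\{\tau\le t\}$ and $\{\tau>t\}$. Let $w:=(1-\theta)^M=e^{-Mz}$. By Lemma~\ref{lem:time}(i), the mass of $Q_1$ is $w+o(1)$.

Lemma~\ref{lem:factor} and the invariance of $F^\star$ show that, for good $\omega$,
\[
	\|\operatorname{Law}(\sigma_t\mid\omega)\,\U_K-F^\star\|_1\le\|\Phi_\omega I\,\U_H-F^\star\|_1.
\]
Average over $\omega$, using \eqref{eq:good} and Proposition~\ref{prop:error}. This gives $\|Q_1-wIF\|_1\to0$. By Lemma~\ref{lem:insert}(i) and Proposition~\ref{prop:main},
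\[
	\EE(1-\bar Q_1)_+=\EE(1-w\Lambda)_++o(1).
\]
The measure $Q_2$ is almost singular with respect to $\U$. Indeed, by \eqref{eq:tv}, \eqref{eq:D} and \eqref{eq:sizes},
\[
	0\le\EE(1-\bar Q_1)_+-d_a(t)\le\EE\min\{1,\bar Q_2\}\le\U(D)+Q_2(D^c)\le\eps C+o(1).
\]
In the Poisson model, $Z_i=0$ for all $i>L$ with probability at least $1-\eps C$, and on this event $\Lambda_a=w\Lambda$. So $|\Psi_a(z)-\EE(1-w\Lambda)_+|\le\eps C$ by \eqref{eq:lr}. Combining these estimates proves \eqref{eq:goal}.
\end{proof}

If $L=1$, then $F=\U_{\Sym_{n_0}}$, $\Lambda=1$ and $IF=F^\star=\Phi_\omega I\,\U_H=\U$, so both propositions are trivial. In \S\S\ref{sec:char}--\ref{sec:main}, we therefore assume that $L\ge2$. Then $a_i\ge\eps\gamma$ for all $i\le L$, including $i=1$. Also, \eqref{eq:sizes} gives $Lnz^2=O(1)$, so $z\to0$ and $\theta\sim z$.

\subsection{Character Estimation}\label{sec:char}

For $\nu\vdash n$, let $q_\nu:=(n+2\ct(\nu))/n^2$ be the eigenvalue of $\mu$ on $V_\nu$. If $M=0$, then there is a single path from each $\nu$, and $\Phi_\omega$ takes the value $q_\nu^t$ on it.

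\begin{lem}\label{lem:char}
Let $\omega$ be good, let $\nu\vdash n_0$ and write $r:=r(\nu)$ and $\beta:=\min\{r/n,1/3\}$.
\begin{enumerate}
\item[(i)] For fixed $r$, we have $\Phi_\omega(\pth^\star_\nu)=(1+o(1))z^r$, uniformly in $\omega$ and $\nu$.
\item[(ii)] Suppose either that $\gamma\to\infty$ and $\mult_\nu>0$, or that $M=0$ and $q_\nu\ge0$. Then, for all $n$ beyond a threshold independent of $\omega$ and $\nu$, every path $\pth$ from $\nu$ satisfies
\[
	|\Phi_\omega(\pth)|\le z^r\bigl(e^{10\delta}(2Cn)^\beta\bigr)^r.
\]
The right-hand side is $(1+o(1))z^r$ for fixed $r$. It is at most $z^r(C_1r^{1/3})^r$ for all $r\ge1$, where $C_1$ depends only on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Every partition on $\pth^\star_\nu$ has level $r$. By \eqref{eq:bulk} and Lemma~\ref{lem:content},
\[
	\log P_{n-u}(\pth^\star_\nu)=-2r/n+O_r\bigl((u+1)/n^2\bigr).
\]
Summing over the bulk steps of a good history gives $\log\Phi_\omega(\pth^\star_\nu)=-2rt/n+O_r(\delta+t/n^2)$. This proves (i), by \eqref{eq:theta}.

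We turn to (ii), and first show that $P_j(\pth)\ge-\frac14$. This is immediate if $M=0$ and $q_\nu\ge0$. In the other case, $\nu$ has at most $L$ rows, so $\lambda^j$ has at most $L+M=o(n)$ rows. Thus $\ct(\lambda^j)\ge-j(L+M)$ and $P_j(\pth)\ge-o(1)$.

Levels do not decrease along a path. So, with $x:=r/n$ and $u:=n-j$, Lemma~\ref{lem:content} gives
\[
	P_j(\pth)\le1-\frac{2r}{n^2}\max\{j-r,\,j/2\}\le1-2x\max\{1-x,\tfrac12\}+\frac{2xu}n.
\]
We claim that $1-2x\max\{1-x,\frac12\}\le e^{-2x(1-\beta)}$. For $x\le\frac13$, this is the inequality $1-y\le e^{-y}$. On $[\frac13,\frac12]$, the function $1-2x+2x^2-e^{-4x/3}$ is convex and is negative at both endpoints. For $x\ge\frac12$, we have $1-x\le4^{-x}\le e^{-4x/3}$.

Since $e^{-2x(1-\beta)}\ge e^{-4/3}>\frac14$, the upper and lower bounds on $P_j(\pth)$ combine to give
\[
	|P_j(\pth)|\le\exp\bigl(-2x(1-\beta)+8xu/n\bigr).
\]
There are at least $t-\delta n$ bulk steps, and $\sum_su_s\le\delta n^2$. Hence $|\Phi_\omega(\pth)|\le\theta^{r(1-\beta)}e^{10\delta r}$, and the stated bound follows from \eqref{eq:theta}.

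For fixed $r$, we have $\beta\log n\to0$. For general $r\ge1$, we have $n^\beta\le2r^{1/3}$. This is clear if $r\ge n/3$. If $r\le n/3$, it follows from $n^x=r^xx^{-x}\le r^{1/3}e^{1/e}$.
\end{proof}

\subsection{Control of the Error Term}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
By Lemma~\ref{lem:insert}(ii), writing $r=r(\nu)$,
\begin{align}
	\|IF-F^\star\|_2^2&=\sum_\nu\mult_\nu d_\nu\,z^{2r}\bigl(1-\PP_\nu(\pth^\star_\nu)\bigr),\label{eq:err1}\\
	\|\Phi_\omega I\,\U_H-F^\star\|_2^2&=\sum_\nu\mult_\nu d_\nu\,\EE_\nu\Bigl(\bigl(\Phi_\omega(\pth)-z^r\mathbf 1\{\pth=\pth^\star_\nu\}\bigr)^2\Bigr).\label{eq:err2}
\end{align}
By Lemma~\ref{lem:mult},
\begin{equation}\label{eq:level}
	\sum_{\nu\,:\,r(\nu)=r}\mult_\nu d_\nu\,z^{2r}\le\kappa^r/r!.
\end{equation}
For fixed $r$, Lemma~\ref{lem:insert}(iii) gives $\PP_\nu(\pth^\star_\nu)\to1$, because $n_0\sim n$. So \eqref{eq:err1} tends to $0$ by dominated convergence.

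Now consider \eqref{eq:err2}. For fixed $r$, the expectation is $o(z^{2r})$, uniformly in good $\omega$. Indeed, Lemma~\ref{lem:char}(i) handles $\pth^\star_\nu$. Other paths exist only if $\gamma\to\infty$; they have total probability $o(1)$, and Lemma~\ref{lem:char}(ii) applies to them. So each fixed level contributes $o(1)$. For $r\ge1$, the level-$r$ partitions covered by Lemma~\ref{lem:char}(ii) contribute at most
\[
	2\bigl(1+(C_1r^{1/3})^{2r}\bigr)(C/\eps)^r/r!,
\]
which is summable in $r$. Their total contribution therefore tends to $0$.

It remains to treat $\nu$ with $q_\nu<0$ when $\gamma$ is bounded, so that $M=0$. The levels of these partitions tend to infinity, by Lemma~\ref{lem:content}. So \eqref{eq:level} disposes of the terms $z^r$, and we need only bound $\sum\mult_\nu d_\nu q_\nu^{2t}$. Let $\nu'$ be the transpose of $\nu$. Then $d_{\nu'}=d_\nu\ge\mult_\nu$ and $|q_\nu|=q_{\nu'}-2/n\le(1-2/n)q_{\nu'}$. Hence
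\[
	\sum_{\nu\,:\,q_\nu<0}\mult_\nu d_\nu q_\nu^{2t}
	\le\theta^2\sum_{\lambda\,:\,q_\lambda\ge0}d_\lambda^2q_\lambda^{2t}
	\le\theta^2\Bigl(1+\sum_{r\ge1}\frac{(C_1\gamma r^{1/3})^{2r}}{r!}\Bigr)=O(\theta^2).
\]
The second inequality uses Lemma~\ref{lem:char}(ii), and Lemma~\ref{lem:mult} for the trivial subgroup. Since $\theta\to0$, the proof is complete.
\end{proof}

\subsection{Evaluation of the Main Term}\label{sec:main}

We show that each level of $\bar F$ is asymptotically a polynomial in a few permutation statistics. The corresponding term of $\Lambda$ is the same polynomial in Poisson statistics, and the two families of statistics have asymptotically the same joint moments.

Let $\mathsf e_r$ be the polynomial expressing the $r$-th elementary symmetric function in terms of power sums:
\[
	\sum_{r\ge0}\zeta^r\,\mathsf e_r(v_1,\dots,v_r)=\exp\Bigl(\sum_{f\ge1}(-1)^{f-1}\zeta^fv_f/f\Bigr).
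\]

\subsubsection{Expansion of the Poisson Likelihood Ratio}

For $2\le i\le L$, let $y_i:=\gamma/a_i\le1/\eps$, so that $\alpha_iy_i=a_iz$ and $\alpha_iy_i^2=nz^2$. Set
\[
	W_1:=\sum_{i=2}^Ly_i(Z_i-\alpha_i),\quad b_1:=0;
	\qquad
	W_f:=\sum_{i=2}^Ly_i^fZ_i,\quad b_f:=\sum_{i=2}^L\alpha_iy_i^f\quad\text{for }f\ge2.
\]
Then $b_2=\kappa$ and $0\le b_f\le\kappa\eps^{2-f}$. The joint cumulant of $W_{f_1},\dots,W_{f_q}$ is $b_{f_1+\dots+f_q}$. Hence
\begin{equation}\label{eq:poismom}
	\EE(W_{f_1}\cdots W_{f_q})=\sum_\pi\prod_{J\in\pi}b_{f(J)},\quad\text{where}\quad f(J):=\sum_{l\in J}f_l
\end{equation}
and $\pi$ ranges over the set partitions of $\{1,\dots,q\}$.

The entire function $\Lambda(\zeta):=\prod_{i=2}^Le^{-\zeta\alpha_iy_i}(1+\zeta y_i)^{Z_i}$ has Taylor coefficients $\mathsf e_r(W)$, and $\Lambda(1)=\Lambda$. The Poisson generating function gives $\EE(\Lambda(\zeta)\Lambda(\zeta'))=e^{\kappa\zeta\zeta'}$. Comparing coefficients, we see that
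\begin{equation}\label{eq:chaos}
	\Lambda=\sum_{r\ge0}\mathsf e_r(W)\quad\text{is an orthogonal expansion, with}\quad\EE\bigl(\mathsf e_r(W)^2\bigr)=\kappa^r/r!.
\end{equation}

\subsubsection{Moments of Permutation Statistics}

The next lemma is a variant of Hoeffding's computation \cite{Hoe51} which allows non-Gaussian limits.

\begin{lem}\label{lem:moments}
Let $m\to\infty$, and let $B$ be a real symmetric $m\times m$ matrix with zero row sums. Suppose that
\[
	\max_{x,y}|B(x,y)|=O(1),\qquad\sum_{x,y}B(x,y)^2=O(m),\qquad\max_x\sum_yB(x,y)^2=o(m).
\]
For $\sigma$ uniform on $\Sym_m$, let $Y_f:=\sum_xB(x,\sigma(x))^f$ and $b'_f:=m^{-1}\sum_{x,y}B(x,y)^f$. Then, for fixed $f_1,\dots,f_q\ge1$,
\[
	\EE(Y_{f_1}\cdots Y_{f_q})=\sum_\pi\prod_{J\in\pi}b'_{f(J)}+o(1).
\]
\end{lem}

\begin{proof}
Expand the product and group the terms by the partition $\pi$ recording which row indices coincide. If $\pi$ has blocks $J_1,\dots,J_p$, then its contribution is
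\[
	\frac1{(m)_p}\sum_{x_1,\dots,x_p\text{ distinct}}\ \sum_{y_1,\dots,y_p\text{ distinct}}\ \prod_{h=1}^pB(x_h,y_h)^{f(J_h)}.
\]
Remove the distinctness constraints by inclusion--exclusion. The unconstrained sum is $m^p\prod_hb'_{f(J_h)}$, and each $b'_f$ is $O(1)$. There are boundedly many other sums. Each is obtained by identifying some of the $x_h$ with each other and some of the $y_h$ with each other, with at least one identification. Such a sum is indexed by a bipartite multigraph with $p$ edges which is not a matching, in which edge $h$ has weight $f(J_h)$. We show that it is $o(m^p)$.

If some vertex has weighted degree $1$, then the sum vanishes, as $B$ has zero row and column sums. So suppose that all weighted degrees are at least $2$.

Suppose first that some edge has weight $1$. Take absolute values and, at the cost of a bounded factor, replace each edge of weight at least $2$ by two parallel edges of weight $1$. There are now at most $2p-1$ edges, and every vertex has degree at least $2$. Sum over the vertices one at a time, using $\sum_x\prod_{i=1}^d|\phi_i(x)|\le\prod_{i=1}^d(\sum_x\phi_i(x)^2)^{1/2}$, which holds for $d\ge2$. Each edge ends up contributing $\|B\|_{\mathrm{HS}}=O(\sqrt m)$. So the sum is $O(m^{p-1/2})$.

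Otherwise, all weights are at least $2$, and each edge factor is $O(B(x,y)^2)$. Choose a spanning forest, bound the factors outside it by $O(1)$, and sum over leaves successively. The last edge of each tree contributes $O(m)$, and every other edge of the forest contributes $o(m)$. Some component has at least two edges, so the sum is $o(m^p)$.
\end{proof}

We apply this with $m=n_0$ and
\[
	B(x,y):=z\Bigl(\frac{n_0}{a_{\col(x)}}\mathbf 1\{\col(x)=\col(y)\}-1\Bigr)\quad\text{for }x,y\le n_0.
\]
Write $Y=(Y_1,Y_2,\dots)$ for the resulting statistics.

\begin{lem}\label{lem:match}
Every fixed joint moment of $Y$ differs from the corresponding moment of $W$ by $o(1)$.
\end{lem}

\begin{proof}
The matrix $B$ is symmetric, has zero row sums and has entries bounded by $1/\eps$. Also,
\[
	\sum_yB(x,y)^2=n_0z^2\bigl(n_0/a_{\col(x)}-1\bigr)\le n_0z/\eps=o(n_0).
\]
Summing the equality over $x$ gives $b'_2=(L-1)n_0z^2=\kappa+o(1)$. So Lemma~\ref{lem:moments} applies. Since $b_1'=0$, it remains by \eqref{eq:poismom} to show that $b'_f=b_f+o(1)$ for $f\ge3$.

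Pairs of different colours contribute $O(nz^f)=O(z)$ to $b'_f$. Thus
\[
	b'_f=\sum_{i=1}^Ln_0z^2\Bigl(\frac{n_0z}{a_i}\Bigr)^{f-2}\Bigl(1-\frac{a_i}{n_0}\Bigr)^f+O(z).
\]
Dropping the last factor changes each summand by at most $fn_0z^3\eps^{3-f}$, and hence the sum by $O(Lnz^3)=O(z)$. Since $a_1\ge n_0/L$, the summand $i=1$ is also $O(Lnz^3)$. What remains is $(n_0/n)^{f-1}b_f=b_f+o(1)$.
\end{proof}

\subsubsection{Identification of the Levels}

Let $F_r$ be the density of $\sum_{\nu\,:\,r(\nu)=r}\Pi_\nu\,\U_H$ on $\Sym_{n_0}$. Then $\bar F=\sum_rz^rF_r$ is an orthogonal expansion, and $\EE(z^{2r}F_r^2)\le\kappa^r/r!$ by \eqref{eq:level}.

\begin{lem}\label{lem:levels}
For each fixed $r\ge0$, we have $\EE\bigl((z^rF_r-\mathsf e_r(Y))^2\bigr)\to0$.
\end{lem}

\begin{proof}
Let
\[
	G(\sigma):=\mathsf e_r(Y)=\sum_{x_1<\dots<x_r}\ \prod_{h=1}^rB(x_h,\sigma(x_h)).
\]
By Lemma~\ref{lem:match} and \eqref{eq:chaos}, $\EE(G^2)=\kappa^r/r!+o(1)$.

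The function $G$ is a linear combination of matrix coefficients of the permutation representation on ordered $r$-tuples of distinct points. By Young's rule, all constituents of that representation have level at most $r$. So $G$ is orthogonal to $F_l$ for $l>r$. Moreover, $\sum_lF_l$ is the density of $\U_H$, and $G$ is constant on $H$. Therefore
\[
	G(\id)=\sum_{l\le r}\EE(GF_l).
\]
By Cauchy--Schwarz, $\EE(GF_l)=O(z^{-l})$. Multiplying by $z^r$ gives $\EE(Gz^rF_r)=z^rG(\id)+O(z)$.

Now $z^rG(\id)$ is the $r$-th elementary symmetric function of the numbers $zB(x,x)$. These lie in $[0,z/\eps]$ and have sum $(L-1)n_0z^2=\kappa+o(1)$. Hence $z^rG(\id)=\kappa^r/r!+o(1)$. Expanding the square,
\[
	\EE\bigl((z^rF_r-G)^2\bigr)\le\frac{\kappa^r}{r!}-\frac{2\kappa^r}{r!}+\frac{\kappa^r}{r!}+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $R\ge1$ and let $\mathsf E:=\sum_{r\le R}\mathsf e_r$. By Lemma~\ref{lem:levels} and \eqref{eq:chaos}, both $\EE|\bar F-\mathsf E(Y)|$ and $\EE|\Lambda-\mathsf E(W)|$ are at most
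\[
	\Bigl(\sum_{r>R}(C/\eps)^r/r!\Bigr)^{1/2}+o(1).
\]
As $R$ is arbitrary, it suffices to show that $\EE(1-w\mathsf E(Y))_+-\EE(1-w\mathsf E(W))_+\to0$.

The cumulant bounds $b_f\le\kappa\eps^{2-f}$ show that each exponential moment of $(W_1,\dots,W_R)$ is bounded uniformly in $n$. So any subsequence has a further subsequence along which $w$ converges and this vector converges, in law and in moments, to a law determined by its moments. By Lemma~\ref{lem:match}, $(Y_1,\dots,Y_R)$ has the same limit. Both $\mathsf E(Y)$ and $\mathsf E(W)$ are bounded in $L^2$, so the two expectations have the same limit.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Cutoff and Classification of Profiles}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
(i) If $k$ is constant along a subsequence, then $d_a(\lfloor xn\rfloor)\to1-(1-e^{-2x})^k$ for all $x>0$ along it, by Theorem~\ref{thm:gumbel}. This rules out cutoff.

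Suppose that $k\to\infty$. For fixed $z>0$, we have $S_a(z)\ge z\min\{k,nz\}\to\infty$. So $\theta_\star\to0$, that is, $t_\star\gg n$. At time $t=\lfloor t_\star+\frac12cn\rfloor$, we have $x_n:=z_t/\theta_\star\to e^{-c}$. By the definition of $\theta_\star$,
\begin{equation}\label{eq:scale}
	\min\{x,x^2\}\le S_a(x\theta_\star)\le\max\{x,x^2\}\quad\text{for all }x>0.
\end{equation}
Cutoff now follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:hell}.

(ii) Take $z=z_t$ in \eqref{eq:lr}, and let $y_i^\star:=n\theta_\star/a_i$. The weight of colour $i$ in $\eta_a$ is $\alpha_i\min\{y_i^\star,(y_i^\star)^2\}$. So, for $\operatorname{Re}s=\frac12$,
\[
	\EE(\Lambda_a^s)=\exp\Bigl(\sum_{i\ge2}\alpha_i\bigl((1+x_ny_i^\star)^s-1-sx_ny_i^\star\bigr)\Bigr)=\exp\Bigl(\int g_s(x_n,y)\,\eta_a(dy)\Bigr).
\]
The function $g_s$ is continuous on $(0,\infty)\times[0,\infty]$, so the last integral tends to $\int g_s(e^{-c},y)\,\eta(dy)$. The Fourier transform of the Cauchy density gives
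\[
	\min\{1,\ell\}=\ell^{1/2}e^{-|\log\ell|/2}=\frac1{2\pi}\int_\RR\frac{\ell^{1/2+\mathrm iv}}{v^2+1/4}\,dv\quad\text{for all }\ell>0.
\]
Apply this in $\Psi_a(z_t)=1-\EE\min\{1,\Lambda_a\}$. Since $\EE|\Lambda_a^s|\le1$, the claim follows from Fubini's theorem, dominated convergence and Theorem~\ref{thm:main}.

(iii) By a diagonal argument, it suffices to treat $\eta=\sum_lw_l\delta_{y_l}$ with finitely many atoms, all in $(0,\infty)$. For each $l$, take $\lfloor w_l\max\{1,y_l\}\sqrt n\rfloor$ colours of multiplicity $\lfloor n^{1/4}/y_l\rfloor$. These use $O(n^{3/4})$ cards; give all remaining cards colour $1$. Then $k\to\infty$, and the colours of the $l$-th group contribute $w_l+o(1)$ to $S_a(n^{-3/4})$. Hence $\theta_\star\sim n^{-3/4}$ by \eqref{eq:scale}, and $\eta_a\to\eta$.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{CsST10}
\addcontentsline{toc}{section}{Bibliography}
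\small

\bibitem[CsST10]{CsST10}
T.~Ceccherini-Silberstein, F.~Scarabotti and F.~Tolli (2010). \emph{Representation Theory of the Symmetric Groups}. Cambridge University Press.

\bibitem[Dia88]{Dia88}
P.~Diaconis (1988). \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics.

\bibitem[DS81]{DS81}
P.~Diaconis and M.~Shahshahani (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}, 159--179.

\bibitem[Hoe51]{Hoe51}
W.~Hoeffding (1951). A combinatorial central limit theorem. \emph{Ann. Math. Statist.} \textbf{22}, 558--566.

\bibitem[JS24]{JS24}
V.~Jain and M.~Sawhney (2024). Hitting time mixing for the random transposition walk. arXiv:2410.23944.

\bibitem[Jan95]{Jan95}
S.~Janson (1995). Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} \textbf{4}, 369--405.

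\bibitem[KOV04]{KOV04}
S.~Kerov, G.~Olshanski and A.~Vershik (2004). Harmonic analysis on the infinite symmetric group. \emph{Invent. Math.} \textbf{158}, 551--642.

\bibitem[LL11]{LL11}
H.~Lacoin and R.~Leblond (2011). Cutoff phenomenon for the simple exclusion process on the complete graph. \emph{ALEA} \textbf{8}, 285--301.

\bibitem[NOt22]{NOt22}
E.~Nestoridi and S.~Olesker-Taylor (2022). Limit profiles for reversible Markov chains. \emph{Probab. Theory Related Fields} \textbf{182}, 157--188.

\bibitem[NOt24]{NOt24}
E.~Nestoridi and S.~Olesker-Taylor (2024). Limit profiles for projections of random walks on groups. \emph{Electron. J. Probab.} \textbf{29}, no.~158. arXiv:2209.12859.

\bibitem[OtS24]{OtS24}
S.~Olesker-Taylor and D.~Schmid (2024). Limit profile for the Bernoulli--Laplace urn. arXiv:2409.07900.

\bibitem[PP19]{PP19}
R.~Patk\'o and G.~Pete (2019). Mixing time and cutoff phenomenon for the interchange process on dumbbell graphs and the labelled exclusion process on the complete graph. arXiv:1908.09406.

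\bibitem[Sca97]{Sca97}
F.~Scarabotti (1997). Time to reach stationarity in the Bernoulli--Laplace diffusion model with many urns. \emph{Adv. in Appl. Math.} \textbf{18}, 351--371.

\bibitem[She26a]{She26a}
J.~Shen (2026). The $k$-cycle shuffling with repeated cards. arXiv:2603.27433.

\bibitem[She26b]{She26b}
J.~Shen (2026). The cutoff profile for random transpositions on repeated cards in the full range of parameters. arXiv:2604.23890.

\bibitem[Tey20]{Tey20}
L.~Teyssier (2020). Limit profile for random transpositions. \emph{Ann. Probab.} \textbf{48}, 2323--2343.

\bibitem[Tey26]{Tey26}
L.~Teyssier (2026). Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.

\end{thebibliography}

\end{document}
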